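\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Self-motions of planar hexapods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hexapod, or Stewart--Gough platform, is planar if its base points are coplanar and so are its platform points. We classify the self-motions of planar hexapods that are not architecturally singular, with no further assumption on the anchor points. Besides the classical Sch\"onflies, spherical and line-symmetric motions, the list consists of nine explicit families. The proof regards a motion as a curve of Gram matrices, and rests on a description of the curves of rank three matrices on quintic spectrahedral symmetroids. As an application, we show that if a plane cubic attached to the anchor points is smooth, then every self-motion is a Sch\"onflies motion or one of the line-symmetric motions of Borel and Bricard.
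\end{abstract}

\maketitle

\section{Introduction}

Take six points in a fixed plane, the \emph{base}, and six points in a moving plane, the \emph{platform}, and join them in pairs by six legs of constant length. The resulting \emph{planar hexapod} is rigid in general. We ask when it can move, and how.

This is the planar case of the classification problem for mobile hexapods, which goes back to the question on motions with spherical paths proposed for the Prix Vaillant of 1904, and to the partial answers of Borel~\cite{Borel} and Bricard~\cite{Bricard}. Self-motions with two degrees of freedom have been classified~\cite{NS} by means of bond theory~\cite{Bond} and M\"obius photogrammetry~\cite{Moebius}. For one degree of freedom the problem has remained open, also for planar hexapods. Borel and Bricard found a line-symmetric planar family, and Karger and Husty~\cite{KH} settled the original design of Stewart and Gough. Nawratil~\cite{Types} divided the self-motions of general planar hexapods into two types and determined those of the second type~\cite{TypeII}, which turned out to be the family of Borel and Bricard; see the account in~\cite{Icosapods}. For arbitrary hexapods, Graf von Bothmer, Gallet and Schicho~\cite{Span} list the possible rotational parts of configuration curves whose linear span is small and avoids a certain subspace.

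We write a pose as $(R,t)$, where the rotation~$R$ takes the base frame $e_1,e_2,e_3$ to the platform frame $f_1,f_2,f_3$, and $e_3,f_3$ are the normals of the two planes. In Section~\ref{setup} we attach to a pose the Gram matrix of $e_1,e_2,f_1,f_2,t$. A self-motion then becomes a curve of symmetric $5\times5$ matrices of rank at most three, spanning at most a~$\p^3$. In Section~\ref{symmetroids} we study such curves. In Section~\ref{classification} we deduce our main result, Theorem~\ref{theorem:main}, which gives:

\begin{introtheorem}
Let $\Pi$ be a planar hexapod that is not architecturally singular. Up to the choice of frames and the exchange of base and platform, every self-motion of~$\Pi$ is one of the following:
\begin{itemize}
\item[(a)] a Sch\"onflies motion (some direction stays fixed) or a spherical motion;
\item[(b)] a line-symmetric motion of Borel and Bricard;
\item[(c)] a scissor motion, $t=s\,(e_1+\rho f_1)$, in one of four families;
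\item[(d)] a gradient motion, $t=\alpha\, e_1\times f_3+\beta\, f_1\times e_3$, in one of two families;
\item[(e)] a member of one of three exceptional families.
\end{itemize}
\end{introtheorem}

The equations of the families are in Subsection~\ref{families}. The legs compatible with any of their members are the solutions of at most three bilinear equations. We do not subdivide the Sch\"onflies case: the Sch\"onflies motions with spherical paths were listed by Borel, and Husty and Karger~\cite{HK} showed that his list is complete. Non-planar hexapods are not treated here.

Section~\ref{general} applies the classification to hexapods whose anchor points are in general position. Under an explicit open condition, only Sch\"onflies and line-symmetric motions survive. It is not enough for this that no three anchor points are collinear, as we show by an example.

\section{Setting up the planar Borel--Bricard problem}
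\label{setup}

For a pose $(R,t)\in \mathrm{SE}_3$ we put $f_j=Re_j$ and
\[ m_{ij}=\langle e_i,f_j\rangle,\qquad y_i=\langle t,e_i\rangle,\qquad x_j=\langle t,f_j\rangle,\qquad r=\langle t,t\rangle . \]
The squared distance between the platform point $t+a_1f_1+a_2f_2$ and the base point $b_1e_1+b_2e_2$ is
\begin{equation}\label{eq:leg}
|a|^2+|b|^2+r+2\sum_{j\le2}a_jx_j-2\sum_{i\le2}b_iy_i-2\sum_{i,j\le2}b_im_{ij}a_j .
\end{equation}
So a leg imposes a linear relation on the ten functions
\begin{equation}\label{eq:ten}
1,\ m_{11},\ m_{12},\ m_{21},\ m_{22},\ x_1,\ x_2,\ y_1,\ y_2,\ r .
\end{equation}
We call a planar hexapod \emph{non-redundant} if its six relations are linearly independent. A redundant hexapod moves like a pentapod and is architecturally singular, that is, singular in every pose. For such designs see~\cite{RM}.

\begin{definition}
A \emph{motion} is an irreducible algebraic curve in the complexification of~$\mathrm{SE}_3$ with infinitely many real points. We denote by~$E$ the real vector space spanned by the functions~\eqref{eq:ten} on the motion. The motion is \emph{admissible} if $\dim E\le4$.
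\end{definition}

\begin{remark}\label{remark:legs}
A hexapod with infinitely many real poses has a self-motion in this sense. If the hexapod is non-redundant, all its self-motions are admissible. Conversely, given an admissible motion, the function~\eqref{eq:leg} is constant exactly when $(a,b)$ satisfies $\dim E-1\le3$ equations, bilinear in $(a_1,a_2,1)$ and $(b_1,b_2,1)$. Any six real solutions form a hexapod performing the motion. This duality between legs and poses is explained in~\cite{Infinity}. Our task is therefore to find the admissible motions.
\end{remark}

We shall use the following changes of coordinates freely. We may rotate either frame about its normal, or \emph{flip} it by reversing its last two vectors. We may exchange base and platform. Finally we may move the two origins within their planes; this adds to~$t$ a combination of $e_1,e_2,f_1,f_2$ with constant coefficients, which we call a \emph{trivial term}.

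\begin{definition}
Let $G$ be the Gram matrix of $e_1,e_2,f_1,f_2,t$, seen as a quadratic form on~$\R^5$, and let $W$ be the span of its values at the real poses of a motion. Then $E$ is the dual of~$W$. The \emph{Gram curve} $C\subseteq\p(W_\C)$ is the closure of the image of the motion.
\end{definition}

The Gram curve spans~$\p(W_\C)$ and consists of forms of rank at most three.

We identify $e_1,e_2,e_3$ with the quaternions $\qi,\qj,\qk$ and write $Rv=qvq^{-1}$, where $q=q_0+q_1\qi+q_2\qj+q_3\qk$. With $h=q\bar q$ we have
\begin{gather*}
hm_{11}=q_0^2+q_1^2-q_2^2-q_3^2,\qquad hm_{22}=q_0^2-q_1^2+q_2^2-q_3^2,\\
hm_{33}=q_0^2-q_1^2-q_2^2+q_3^2,\quad hm_{12}=2(q_1q_2-q_0q_3),\quad hm_{21}=2(q_1q_2+q_0q_3),
\end{gather*}
and
\begin{equation}\label{eq:m33}
m_{33}=m_{11}m_{22}-m_{12}m_{21},\qquad 1+m_{33}^2=m_{11}^2+m_{12}^2+m_{21}^2+m_{22}^2 .
\end{equation}
The closure $Z\subseteq\p^3$ of the set of values of~$q$ is the \emph{Euler curve}. A motion is a Sch\"onflies motion exactly when $Z$ is a point or a line. For any other motion $e_1,e_2,f_1,f_2$ span~$\R^3$ at a general pose, so $t$ is determined by $R,x_1,x_2,y_1,y_2$.

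Reflecting the platform in the base plane preserves~$G$ and acts on~$q$ by
\[ \sigma(q_0,q_1,q_2,q_3)=(q_0,-q_1,-q_2,q_3). \]
The words \emph{invariant}, \emph{even} and \emph{odd} refer to~$\sigma$. The invariant planes are those containing one of the two lines of fixed points. The even quadrics are spanned by~$h$ and the five quadrics above, and the odd ones by $hm_{13},hm_{23},hm_{31},hm_{32}$. We write $E_0=\spn(1,m_{11},m_{12},m_{21},m_{22})\subseteq E$, and we let $D_4$ be the Gram determinant of $e_1,e_2,f_1,f_2$, a quartic form on~$W$. Most of the time we work under the hypothesis
\begin{equation}\tag{$*$}
Z\text{ is neither a point nor a line, and lies in no invariant plane.}
\end{equation}

\begin{lemma}\label{lemma:degree}
Let $\pi\colon\p^3\to\p^4$ be given by $(h:hm_{11}:hm_{12}:hm_{21}:hm_{22})$, and assume~$(*)$. Then $\deg\pi(Z)=\deg(Z\cup\sigma Z)\ge3$. If $\dim E=4$ and $D_4\ne0$, then no irreducible quadric containing~$C$ divides~$D_4$.
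\end{lemma}
\begin{proof}
The morphism $\pi$ is finite and given by quadrics. By~\eqref{eq:m33} its fibres over $h\ne0$ are the orbits of~$\sigma$. This gives the equality of degrees. If the degree were at most~$2$, then $Z$ would be a line or an invariant conic, against~$(*)$.

The image of~$\pi$ has degree~$4$, so it is the hypersurface defined by the Gram determinant of $e_1,e_2,f_1,f_2$. Let $Q\supseteq C$ be an irreducible quadric dividing~$D_4$. Like~$D_4$, it is a polynomial in the elements of~$E_0$. If $\dim E_0\le3$, this gives $\deg\pi(Z)\le2$. If $\dim E_0=4$, then $Q$ is a quadric surface in~$\pi(\p^3)$ containing~$\pi(Z)$. Its preimage over $h\neq0$ is an invariant surface whose degree~$d$ satisfies $4d=2\cdot2$. So it is an invariant plane containing~$Z$.
\end{proof}

For rational motions we use the following presentation. It is the extended kinematic map of~\cite{PSH}, with control of the degree.

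\begin{lemma}\label{lemma:polynomial}
Let $Z$ be an invariant rational curve of degree $d\ge2$, properly parametrized by a real binary form~$q$. Suppose that $E$ consists of invariant functions on~$Z$, and that they become forms when multiplied by~$\ell h$, where $\ell$ is an even or odd real form. Then
\[ t=\im(gq^{-1})/\ell \]
for a real quaternion-valued form~$g$ of degree $d+\deg\ell$. One can choose $g$ so that each component of~$g/\ell$ has the parity opposite to that of the same component of~$q$.
\end{lemma}
\begin{proof}
The vector $t$ is a rational function on~$Z$. Since $y_3^2=r-y_1^2-y_2^2$, and similarly for~$x_3$, the vectors $\ell ht$ and $\ell h\,q^{-1}tq$ are regular on~$\p^1$. Identify complex quaternions with $2\times2$ matrices. Near a given point, after multiplying by invertible matrices on both sides and conjugating~$t$ accordingly, we have
\begin{equation}\label{eq:local}
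q=\begin{pmatrix}1&0\\0&h\end{pmatrix},\qquad \ell t=\begin{pmatrix}\tau&\tau_+\\ \tau_-&-\tau\end{pmatrix},\qquad\text{with } h\tau,\ h\tau_+,\ \tau_-\text{ regular}.
\end{equation}
Hence $g=(\ell t-\tau)q$ is a regular local solution. Two local solutions differ by~$q$ times a regular section of $\mathcal O(\deg\ell)$. As $H^1(\p^1,\mathcal O(\deg\ell))=0$, there is a global solution. Finally we average over complex conjugation and over the reflection in the base plane, which acts on~$g/\ell$ by~$-\sigma$.
\end{proof}

\section{Curves on quintic symmetroids}
\label{symmetroids}

In this section $W$ is any four-dimensional space of real quadratic forms on~$\R^5$ that contains a positive definite form, and $D$ is the determinant on~$W$. We let $C\subseteq\p(W_\C)=\p^3$ be an irreducible non-planar curve of forms of rank at most three, with infinitely many real points. The quintic~$D$ is singular along~$C$.

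The analogous quartic surfaces are studied in~\cite{HR}, and the quintic ones with only nodes in~\cite{BKK}. Quartic spectrahedra were used in kinematics in~\cite{Icosapods}, where they describe legs rather than poses.

\begin{lemma}\label{lemma:ruled}
If $D$ is irreducible and $\deg C\ge5$, then $D$ is not covered by lines.
\end{lemma}
\begin{proof}
Suppose it is. Having degree greater than two, $D$ contains exactly one line through a general point, and this line is real if the point is. The boundary of the cone of positive semidefinite forms in~$W$ is Zariski dense in~$D$. So we may take as general point a semidefinite form~$G$ of rank four, with kernel vector~$k$. The nearby forms $G+\varepsilon G'$ on the line are singular and have four positive eigenvalues, so they are semidefinite for both signs of~$\varepsilon$. Hence $G'(k,k)=0$, and then $G'k=0$. Thus the kernel is constant along the line, and so is the tangent plane, which consists of the forms vanishing at~$k$. Therefore $D$ is a cone or the tangent surface of a curve.

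A cone is singular only along lines. A tangent surface is singular along its curve, of degree at least~$3$. An irreducible plane quintic has at most six singular points, so that curve is~$C$. Let $G(u)$ be a general real arc of~$C$, and $k(u)$ a real kernel vector along its tangent line. Differentiating $Gk=G'k=0$ gives $Gk'=0$ and $G''k=-G'k'=Gk''$. It follows that $G''(k,k)=G''(k,k')=0$, and so $G'''(k,k)=0$. Since $G,G',G'',G'''$ span~$W$, all forms in~$W$ vanish at~$k$. This is impossible for a definite form.
\end{proof}

\begin{lemma}\label{lemma:delpezzo}
If $D$ is irreducible, then $\deg C\le4$.
\end{lemma}
\begin{proof}
Suppose $\deg C\ge5$. Let $S$ be the minimal resolution of the normalization of~$D$, let $H$ be the pullback of the plane class, and let $\Gamma\subseteq S$ be the normalization of a general plane section. Its genus satisfies $\gamma\le6-\deg C\le1$.

If $K_S+H$ were not nef, by the cone theorem it would be negative on a $(-1)$-curve, on the fibre of a $\p^1$-bundle, or on a line in $S=\p^2$. The first is impossible since $H$ is positive on $(-1)$-curves, the second by Lemma~\ref{lemma:ruled}, and the third since $H^2=5$. So $K_S+H$ is nef, and $(K_S+H)H=2\gamma-2$ forces $\gamma=1$. By the Hodge index theorem $K_S+H$ is numerically trivial. Hence $S$ is a weak Del Pezzo surface of degree~$5$ and $H\sim-K_S$. Moreover $\deg C=5$, and the plane section has exactly five singular points, all nodes or cusps.

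The adjugate matrix has rank one at a general point of~$D$. On~$S$ it equals $\delta\,kk^{T}$, where $k$ consists of five sections of a line bundle~$L$ with no common curve of zeros, and $\delta$ is a section of $4H-2L$. By adjunction the conductor divisor~$\Delta$ has class $H-K_S=2H$, modulo the curves contracted by~$H$, which are the $(-2)$-curves. The conductor of a node or a cusp is its maximal ideal, and the adjugate vanishes on~$C$. So $\operatorname{div}\delta\ge\Delta$ on~$\Gamma$, which gives $L\cdot\Gamma\le5$.

The kernel vectors at the five points of~$D$ on a general line are linearly independent, being eigenvectors for distinct eigenvalues. So no non-zero combination of the components of~$k$ vanishes at these five points of~$\Gamma$. By Riemann--Roch $L\cdot\Gamma=5$, the components of~$k$ span $H^0(\Gamma,L)$, and $L$ is not equivalent to~$H$ on~$\Gamma$.

On the other hand, we now have $\operatorname{div}\delta=\Delta$ on~$\Gamma$. So $2(L-H)$ is an integral combination of $(-2)$-curves. These are roots of the lattice $K_S^\perp\cong A_4$. A sublattice of $A_4\subseteq\mathbb Z^5$ generated by roots is primitive, because it is defined by the vanishing of the coordinate sums over the blocks of a partition. Hence $L-H$ is itself a combination of $(-2)$-curves and is trivial on~$\Gamma$, a contradiction.
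\end{proof}

\begin{theorem}\label{theorem:symmetroid}
One of the following holds:
\begin{itemize}
\item[(a)] $C$ is a twisted cubic or the complete intersection of two quadrics;
\item[(b)] $C$ lies on a quadric surface consisting of forms of rank at most three;
\item[(c)] there is a splitting $\R^5=V_2\oplus V_3$ with $\dim V_2=2$, orthogonal for all forms in~$W$, such that the forms in~$C$ have rank at most one on~$V_2$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume that (a) fails. We claim that $C$ lies on a quadric~$Q$ dividing~$D$. If $\deg C=4$, then $C$ has type $(1,3)$ on a smooth quadric, which is swept out by trisecants; these meet~$D$ with multiplicity at least six, so they lie in~$D$. Let $\deg C\ge5$. Then $D$ is reducible by Lemma~\ref{lemma:delpezzo}, and an irreducible surface of degree at most four cannot be singular along~$C$. So $C$ lies on two irreducible factors of~$D$, possibly equal, and one of them is a quadric. This proves the claim. Since (a) fails, $Q$ is the only quadric through~$C$, so it is real.

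By simultaneous diagonalization, a real line through a definite form meets~$D$ only in real points, with multiplicities equal to the coranks. So $Q$ has signature $(1,3)$ or~$(1,2)$, and (b) holds if $Q^2$ divides~$D$. Otherwise the general form on~$Q$ has rank four. Write $Q$ as $\p^1\times\p^1$ or as the weighted plane $\p(1,1,2)$. In the corresponding polynomial ring the adjugate is $\delta\,kk^T$, where $k$ has coprime entries and $\delta$ vanishes on~$C$. The kernel vector~$k$ is not constant, because $Q$ spans~$\p^3$.

If $Q$ is smooth, complex conjugation exchanges its rulings, so $k$ has bidegree $(n,n)$ with $n\ge1$. Then $\delta$ has bidegree at most $(2,2)$, which gives~(a). So $Q$ is a cone, with a real parametrization $G=u^2G_0+uvG_1+v^2G_2+wG_3$. Here $\deg C\ge5$, and in weighted degrees $8-2\deg k=\deg\delta\ge\deg C$. Thus $k=uk_0+vk_1$ with $k_0,k_1$ real and independent. From $Gk=0$ we get $Gk_0=v\xi$ and $Gk_1=-u\xi$ with $\xi=u\xi_0+v\xi_1$. Hence all forms in~$W$ map $V_2=\spn(k_0,k_1)$ into $\spn(\xi_0,\xi_1)$. Taking for~$V_3$ the common kernel of $\xi_0$ and $\xi_1$, and using the definite form, we obtain~(c).
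\end{proof}

\section{The classification}
\label{classification}

\subsection{The families}
\label{families}

All parameters below are real. A family consists of the motions contained in the sets described, and families may overlap. In each case we check that the motions are admissible.

\subsubsection*{Spherical motions}
Here $t=0$, and $1,m_{11},m_{12},m_{21},m_{22}$ satisfy a linear relation.

\subsubsection*{Line-symmetric motions}
Every pose is a half-turn about a line. On the four-dimensional variety of half-turns $m_{12}=m_{21}$ and $x_i=-y_i$, so seven of the functions~\eqref{eq:ten} remain. We impose three independent linear relations on them.

\subsubsection*{Scissor motions}
Here $t=sw$, where $w=e_1+\rho f_1$ and $s$ is a function.
\begin{itemize}
\item[(S1)] $\rho=1$, $m_{21}=\lambda m_{12}+\mu(1+m_{11})$ and $s=\tau m_{12}/(1+m_{11})$, with a linear relation among $1$, $m_{11}$, $m_{12}$, $m_{22}$, $m_{12}^2/(1+m_{11})$.
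\item[(S2)] $\rho=1$, $m_{12}=\lambda(1+m_{11})$ and $m_{21}=\mu(1+m_{11})$, with a linear relation among $1$, $m_{11}$, $m_{22}$, $s(1+m_{11})$, $s^2(1+m_{11})$.
\item[(S3)] $\rho=0$, $m_{11}$ is constant and $s=\tau m_{12}$, with a linear relation among $1$, $m_{12}$, $m_{21}$, $m_{22}$, $m_{12}^2$.
\item[(S4)] $0<\rho<1$, the space $J=\spn(1,m_{11},m_{12},m_{21})$ has dimension two, and $s=j/|w|^2$ with $j\in J$.
\end{itemize}
In the first three cases $E$ lies in the span of the five functions listed. In the last one $E\subseteq J+\spn(r,m_{22})$.

\subsubsection*{Gradient motions}
Here $t=\alpha\,e_1\times f_3+\beta\,f_1\times e_3$ with $(\alpha,\beta)\ne(0,0)$. (The vector field $q\mapsto tq$ on the unit quaternions is then the gradient of a quadratic form.) We have
\begin{gather*}
x_1=\alpha m_{12},\quad x_2=-\alpha m_{11}-\beta m_{33},\quad y_1=\beta m_{21},\quad y_2=-\beta m_{11}-\alpha m_{33},\\
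\begin{aligned}
r&=\alpha^2(m_{11}^2+m_{12}^2)+\beta^2(m_{11}^2+m_{21}^2)+2\alpha\beta m_{11}m_{33}\\
 &=\alpha^2+\beta^2+2\alpha\beta m_{22}-(\alpha m_{13}-\beta m_{31})^2 .
\end{aligned}
\end{gather*}
Using the first expression for~$r$, define a quadratic form in five variables by
\[ \Psi=r-\lambda(m_{11}^2+m_{12}^2+m_{21}^2+m_{22}^2-m_{33}^2)+2\mu(m_{11}m_{22}-m_{12}m_{21}). \]
Its determinant is $\lambda\bigl((\alpha^2-\lambda)(\beta^2-\lambda)-\mu^2\bigr)^2$.
\begin{itemize}
\item[(G1)] $\Psi=l_1l_1'+l_2l_2'$ for linear forms with $l_1,l_2$ independent, and $l_1,l_2$ take constant values $c_1,c_2$ on the motion.
\item[(G2)] $Z$ is an invariant twisted cubic on which $h$ divides the square of the quadric $h(\alpha m_{13}-\beta m_{31})$.
\end{itemize}
In (G1) we get $r=c_1l_1'+c_2l_2'+\lambda-2\mu m_{33}$ from~\eqref{eq:m33}. So in both cases $hE$ consists of even quadrics, and these span at most four dimensions on~$Z$.

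\subsubsection*{Exceptional motions}
There are three families.
\begin{itemize}
\item[(X1)] $Z$ is a smooth conic $q_0=0$, $q_3^2=F(q_1,q_2)$, and $t=\im(gq^{-1})/q_1$. Here $g_0,g_3$ are even and $g_1,g_2$ are odd quadratic forms in $q_1,q_2,q_3$, and $q_1h$ divides $|\im(g\bar q)|^2$ on~$Z$.
\item[(X2)] Let $l=c+\qi u$ and $l'=c'+\qi u$, with norms $A=c^2+u^2$ and $A'=c'^2+u^2$. Let $p,p',\qi\varphi,\qi\varphi'$ be real polynomials in~$\qi u$ of degree at most one. Then $t=\im(gq^{-1})$ with
\begin{equation}\label{eq:X2}
q=Al'p+A'l\,p'\,\qk,\qquad g=Al'\varphi+A'l\,\varphi'\,\qk ,
\end{equation}
where $N=A|p|^2+A'|p'|^2$ is required to divide the square of $B=A\re(\bar p\varphi)+A'\re(\bar p'\varphi')$.
\item[(X3)] $q=(\omega\cos\theta,\ \lambda\cos\theta,\ \mu\sin\theta,\ \omega\sin\theta)$ and $t=\tau(\cos2\theta,\sin2\theta,0)$, where
\[ \omega^2=\gamma\sin\theta\cos\theta-\lambda^2\cos^2\theta-\mu^2\sin^2\theta . \]
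\end{itemize}
In (X1) the space $q_1hE$ consists of binary cubics in $q_1,q_2$. In (X2) we have $h=AA'N$, the products $g\bar q$ and $\bar qg$ are divisible by~$AA'$, and
\begin{equation}\label{eq:r}
|\im(gq^{-1})|^2=\frac{A|\varphi|^2+A'|\varphi'|^2}{N}-\frac{B^2}{N^2}.
\end{equation}
So all the functions~\eqref{eq:ten} except~$m_{22}$ lie in $\spn(1,u^2,u^4)/N$. In (X3) they all, except~$m_{22}$, lie in $\spn(1,\cos2\theta,\sin2\theta)$. Indeed $h=\gamma\sin\theta\cos\theta$, and
\[ x_1+ix_2=\tau+2i\tau\gamma^{-1}(\mu-\lambda)(\lambda\cos\theta+i\mu\sin\theta)e^{-i\theta}. \]

\subsection{Completeness of the list}

In the next four lemmata the motion is admissible, it is not a Sch\"onflies motion, and $t$ is not a trivial term.

\begin{lemma}\label{lemma:plane}
If $Z$ lies in an invariant plane, the motion is line-symmetric or of type~\textup{(X1)}.
\end{lemma}
\begin{proof}
After rotating and flipping the platform frame, the plane is $q_0=0$. Then $R$ is the half-turn about~$q$, and $hE_0$ consists of the even quadrics in $q_1,q_2,q_3$. With $\kappa=\langle t,q\rangle$ we have $x_i+y_i=2\kappa q_i/h$.

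\smallskip\noindent\textbf{Case (a):} $\kappa q_1=Q_1$ and $\kappa q_2=Q_2$ are both even quadrics. The cubic $q_2Q_1-q_1Q_2$ vanishes on $Z\cup\sigma Z$. If it is not zero, then $Z$ is an invariant conic or is this cubic. For an invariant conic we make the cubic zero by adding multiples of the equation of~$Z$ to the~$Q_i$. If $Z$ is the cubic, it passes through $(0:0:1)$, and by irreducibility some~$Q_i$ does not vanish there. But here $E=E_0$, so $t$ and~$\kappa$ are bounded near this point, which contradicts $Q_i=\kappa q_i$.

So we may assume that the cubic is zero. Then $\kappa=b_1q_1+b_2q_2$ with constant $b_1,b_2$. Subtracting $b_1e_1+b_2e_2$ from~$t$ gives $\kappa=0$, and every pose is a half-turn.

\smallskip\noindent\textbf{Case (b):} otherwise. Then $E\ne E_0$, so $Z$ is a conic $q_3^2=F(q_1,q_2)$, and $hE_0$ consists of the binary quadrics in $q_1,q_2$. Rotating both frames by the same angle, we may assume that $\kappa q_1=Q$ is such a quadric. It is not divisible by~$q_1$, since $\kappa q_2\notin hE_0$. Hence $q_1hE$ is the space of binary cubics, and Lemma~\ref{lemma:polynomial} with $\ell=q_1$ gives~(X1).
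\end{proof}

\begin{lemma}\label{lemma:gradient}
If $(*)$ holds and $m_{33}\in E$, the motion is of type \textup{(G1)} or~\textup{(G2)}.
\end{lemma}
\begin{proof}
The curve $Z$ lies on two independent even quadrics $Q_i=h(l_i-c_i)$. A common factor would be an invariant plane, and $Z$ would lie in it or in a line. So $Q_1\cap Q_2$ is a quartic curve. By Lemma~\ref{lemma:degree}, either it equals $Z\cup\sigma Z$ as a scheme, or $Z$ is an invariant twisted cubic. In both cases the even quadrics span four dimensions on~$Z$, so they fill up~$hE$.

Consider the first case. Expanding $e_3\times f_3$ in the two frames and pairing it with~$t$ gives
\[ m_{13}y_2-m_{23}y_1+m_{31}x_2-m_{32}x_1=0 . \]
Represent $hx_j,hy_i$ by even quadrics. Then $h^2$ times the left side is an odd quartic in the ideal $(Q_1,Q_2)$. Changing the representatives, we can make it the zero polynomial. The map from quadruples of even quadrics to odd quartics is onto, so its kernel has dimension $24-16=8$. It is therefore spanned by the quadruples coming from the eight independent vector functions
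\begin{equation}\label{eq:eight}
e_i,\quad f_i,\quad e_i\times f_3,\quad f_i\times e_3\qquad(i=1,2).
\end{equation}
So $t$ is a combination of these. After dropping a trivial term and rotating the frames, $t=\alpha\,e_1\times f_3+\beta\,f_1\times e_3$.

Since $r\in E$, the even quartic~$h^2r$ is a combination of $h,Q_1,Q_2$ with even quadrics as coefficients. The quadratic relations among the six basic even quadrics are spanned by the two in~\eqref{eq:m33}, homogenized. Regarding the six quadrics as variables and putting $h=0$, we find $\Psi=l_1l_1'+l_2l_2'$ for some $\lambda,\mu$. This is~(G1).

For a twisted cubic, Lemma~\ref{lemma:polynomial} with $\ell=1$ gives a form~$g$ that is linear in~$q$. By parity it is a combination of the products $vqv'$, where $v,v'\in\{1,\qi,\qj,\qk\}$ and exactly one of them is $\qi$ or~$\qj$. These produce the vectors~\eqref{eq:eight} again, and the regularity of~$hr$ is the condition in~(G2).
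\end{proof}

\begin{lemma}\label{lemma:scissor}
Suppose that $t=sw$, where $s$ is a function and $w$ is a trivial term. If $\deg C\ge4$, the motion is of one of the types \textup{(S1)--(S4)}.
\end{lemma}
\begin{proof}
We may assume $w=e_1+\rho f_1$ with $0\le\rho\le1$. The scalar products of~$w$ with $e_1,e_2,f_1,f_2$ span
\[ J=\spn(1+\rho m_{11},\ \rho+m_{11},\ m_{12},\ \rho m_{21}). \]
Let $j\in J/|w|^2$. The five functions $1,s,s^2,j,sj$ lie in $E/|w|^2$, and $s$ is not constant. So $j$ is a quadratic polynomial in~$s$ divided by a polynomial $\ell(s)$ of degree at most one. If $j\notin\spn(1,s)$, the five functions span the space of all cubic polynomials in~$s$ divided by~$\ell(s)$, and $C$ is a twisted cubic. Hence $J\subseteq|w|^2\spn(1,s)$.

If $\dim J=2$, then $s|w|^2\in J$. We obtain (S1), (S3) or (S4), according as $\rho=1$, $\rho=0$ or $0<\rho<1$. For the first two we subtract a constant from~$s$, and respectively exchange base and platform or rotate the platform frame if necessary. If $\dim J=1$ and $\rho=1$ we obtain~(S2). If $\dim J=1$ and $\rho\ne1$, then $m_{11}$ and $m_{12}$ are constant, which gives a Sch\"onflies motion.
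\end{proof}

\begin{lemma}\label{lemma:node}
Suppose that $(*)$ holds, that $m_{33}\notin E$, and that $C$ is a twisted cubic or a complete intersection of two quadrics. Then the motion is a scissor motion or is of type \textup{(X2)} or~\textup{(X3)}.
\end{lemma}
\begin{proof}
By~\eqref{eq:m33}, the function $m_{33}$ defines a section of~$\mathcal O(1)$ on the normalization of~$C$. Since $C$ is linearly normal and $m_{33}\notin E$, this section is not regular on~$C$. So $C$ is a rational quartic with one singular point~$O$, a real node or cusp. Let $E_O\subseteq E$ be the space of linear forms vanishing at~$O$. The projection $C\to\pi(Z)$ has an image of degree at least~$3$, so it is birational and $O$ is not its centre.

If $1\notin E_O$, the first equation in~\eqref{eq:m33} makes the section regular at~$O$. So $1\in E_O$, and by the same equation the real $2\times2$ matrix $(m_{ij})$ has rank one at~$O$. After rotating the frames, $m_{11},m_{12},m_{21}\in E_O$ and $m_{22}\notin E_O$. Since the form~$O$ has rank at most three, $x_1,y_1\in E_O$. Adding a trivial term to~$t$, we also get $x_2,y_2\in E_O$.

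The function $(m_{33}/m_{22})^2$ is regular at~$O$ with value~$1$, while $m_{33}/m_{22}$ is not regular. So $O$ is a node, and $m_{33}/m_{22}$ takes the values $-1$ and~$1$ on its two branches, which are therefore real. The points of~$Z$ above them satisfy, respectively,
\begin{equation}\label{eq:bonds}
q_0=q_1=q_2^2+q_3^2=0,\qquad q_2=q_3=q_0^2+q_1^2=0 .
\end{equation}
These points are not real, so $Z\to\pi(Z)$ is not birational. Thus $Z$ is invariant and non-planar, of degree $d=\deg\pi(Z)\in\{3,4\}$, and $E$ consists of invariant functions on~$Z$.

\smallskip\noindent\textbf{Case (a):} $Z$ is rational. Since some real points of the quotient have non-real preimages, $\sigma$ acts by $u\mapsto-u$ in a suitable real parameter. The two branches are the zeros of $A=c^2+u^2$ and $A'=c'^2+u^2$. After flipping the platform frame if necessary, $q_0,q_3$ are even in~$u$ and $q_1,q_2$ are odd. So $q=P+P'\qk$ with $P,P'\in\R[\qi u]$. By~\eqref{eq:bonds}, $A$ divides $P$ and~$|P'|^2$, and $A'$ divides $P'$ and~$|P|^2$. For suitable signs of $c,c'$, the form $q$ is then as in~\eqref{eq:X2}, with $p,p'$ of degree at most $d-3$.

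Apply Lemma~\ref{lemma:polynomial}. If $d=4$ we take $\ell=1$. If $d=3$, the centre of the projection lies on~$C$, and $\ell$ is the even quadratic form vanishing above it. At the points~\eqref{eq:bonds} the vectors $\ell ht=\im(g\bar q)$ and $\ell hq^{-1}tq=\im(\bar qg)$ vanish, because their first two coordinates and their squared norm $\ell h\cdot\ell hr$ do. There $g\bar q$ and $\bar qg$ are singular scalar matrices, hence zero, and so $g$ is proportional to~$q$. Thus $g$ is also as in~\eqref{eq:X2}, with $\varphi,\varphi'\in\qi\R[\qi u]$ of degree at most $d-3+\deg\ell$, and $\ell^2r$ is given by~\eqref{eq:r}.

Let $d=3$. Then $p,p'$ are non-zero real constants, and $\re\varphi=\nu u$, $\re\varphi'=\nu'u$. The form $N=p^2A+p'^2A'$ is coprime to~$uAA'$, and it divides $B^2=u^2(p\nu A+p'\nu'A')^2$. So $(\nu,\nu')$ is proportional to $(p,p')$. Subtracting a multiple of~$uq$ from~$g$, we make $\varphi,\varphi'$ purely imaginary. Then $g/\ell=s_1\qi q+s_2q\qi$, that is $t=s_1e_1+s_2f_1$. The functions $s_1,s_2$ lie in $\spn(1,u^2)/\ell$, a two-dimensional space containing~$1$. So Lemma~\ref{lemma:scissor} applies after dropping a trivial term.

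Let $d=4$, and let $\varepsilon$ be the value of $r/m_{22}$ at~$O$. If $\varepsilon\ne0$, then by~\eqref{eq:r} both $A$ and~$A'$ divide~$N$, so $N=\gamma AA'$ with $\gamma>0$. Computing on the two branches we find
\[ 2\gamma\varepsilon=-(B/q_2)^2\big|_{A=0},\qquad 2\gamma\varepsilon=(B/q_1)^2\big|_{A'=0}. \]
Both quotients are real rational functions of~$u^2$, so $\varepsilon\le0$ and $\varepsilon\ge0$. Hence $\varepsilon=0$. This means that $N$ divides~$B^2$, and we have~(X2).

\smallskip\noindent\textbf{Case (b):} $Z$ is an elliptic quartic. The quotient is rational, so $\sigma$ has four fixed points on~$Z$, two on each fixed line. Hence $(q_0:q_3)$ and $(q_1:q_2)$ are both coordinates on the quotient. Call the first one $(X:Y)$. By~\eqref{eq:bonds},
\[ q=(\omega X,\lambda X,\mu Y,\omega Y),\qquad \omega^2=\delta_1/\delta_2,\qquad\lambda\mu\ne0, \]
where $\delta_1,\delta_2$ are real quadratic forms and $XY\delta_1\delta_2$ is squarefree. Moreover
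\begin{equation}\label{eq:N}
\delta_2h=\delta_1(X^2+Y^2)+\delta_2(\lambda^2X^2+\mu^2Y^2)=XYN
\end{equation}
for a real quadratic form~$N$, and $NE_O$ is the space of quadratic forms.

The functions $m_{31},m_{13},y_3,x_3$ are odd. Their squares $1-m_{11}^2-m_{21}^2$, \dots, $r-x_1^2-x_2^2$ become forms when multiplied by~$XYN^2$. So all four are constant multiples of $\sqrt{\delta_1\delta_2}/N$. We have $hm_{31}=2\omega(\lambda-\mu)XY$ and $hm_{13}=2\omega(\lambda+\mu)XY$. Exchanging base and platform if necessary, we assume $m_{31}\ne0$. Subtracting a multiple of~$f_1$ from~$t$, we get $y_3=0$.

Suppose $\lambda+\mu\ne0$. Subtracting a multiple of~$e_1$, we also get $x_3=0$. So $t$ is parallel to $e_3\times f_3$, and since $y_1,y_2\in E_O$,
\[ t=\frac{\tau}{N}\bigl(\lambda X^2-\mu Y^2,\ (\lambda+\mu)XY,\ 0\bigr),\qquad r=\frac{\tau^2(X^2+Y^2)(\lambda^2X^2+\mu^2Y^2)}{N^2} \]
with a constant $\tau\ne0$. As $XYNr$ is a form, $N$ is proportional to $XY$, to $X^2+Y^2$ or to $\lambda^2X^2+\mu^2Y^2$. In the first case $y_2$ is constant, and Lemma~\ref{lemma:scissor} applies with $w=e_1$. Flipping the platform frame turns the third case into the second. In the second, \eqref{eq:N} shows that $\delta_2$ is proportional to $X^2+Y^2$. Putting $(X,Y)=(\cos\theta,\sin\theta)$ and dropping a multiple of~$e_1$, we have~(X3).

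Suppose $\lambda+\mu=0$. Then $q=(\omega+\lambda\qi)(\cos\theta+\qk\sin\theta)$, so $R$ is a rotation by~$2\theta$ about~$e_3$ followed by a rotation by some~$\psi$ about~$e_1$. We have $m_{11}=\cos2\theta$ and $m_{12}=-\sin2\theta$, so $E_O=\spn(1,\cos2\theta,\sin2\theta)$. Since $x_3=-y_2\sin\psi$ is a constant multiple of $m_{31}=\sin\psi\sin2\theta$, we get $y_2=\tau\sin2\theta$. Since $r=y_1^2+y_2^2$ has at most simple poles at $X^2+Y^2=0$, we get $y_1=\pm\tau\cos2\theta$ up to a constant, which we drop. Here $\tau\ne0$, and after flipping the base frame the sign is positive. Now $x_1=\tau(\cos^22\theta+m_{21}\sin2\theta)$ lies in~$E_O$, which forces $m_{21}-\sin2\theta$ to be constant. This function equals $(\cos\psi-1)\sin2\theta=-2\lambda^2\sin2\theta/h$. So $h=\gamma\sin\theta\cos\theta$, and we have~(X3) again.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{theorem:main}
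A motion that is not a Sch\"onflies motion is admissible if and only if, up to the choice of frames and the exchange of base and platform, it belongs to one of the families of Subsection~\ref{families}. In particular, these families and the Sch\"onflies motions contain all self-motions of non-redundant planar hexapods.
\end{theorem}
\begin{proof}
We have checked that the families are admissible. Conversely, take an admissible motion that is not a Sch\"onflies motion. If $t$ is a trivial term, the motion is spherical, so assume it is not. By Lemmata~\ref{lemma:plane} and~\ref{lemma:gradient} we may assume that $(*)$ holds and $m_{33}\notin E$.

Add up finitely many real Gram matrices spanning~$W$. A kernel vector of the sum would be a relation with constant coefficients among $e_1,e_2,f_1,f_2,t$, and would make $t$ trivial or fix a direction. So the sum is positive definite, and neither $D$ nor~$D_4$ vanishes identically on~$W$. A plane quintic cannot be singular along a curve of degree greater than two, while $\deg C\ge3$ by Lemma~\ref{lemma:degree}. Hence $\dim W=4$, and Theorem~\ref{theorem:symmetroid} applies.

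Its case~(a) is covered by Lemma~\ref{lemma:node}, so we may assume $\deg C\ge4$. In case~(b) the quadric divides~$D_4$, against Lemma~\ref{lemma:degree}. Consider case~(c). If $V_2$ were contained in the span of the first four basis vectors, then the quadric $\det(G|_{V_2})$ would divide~$D_4$, which is excluded in the same way. So $V_2$ has a basis corresponding to $w$ and $t+w'$, where $w,w'$ are trivial terms. These two vectors are parallel along the motion, and Lemma~\ref{lemma:scissor} concludes the proof.
\end{proof}

\begin{remark}
Anchor points were allowed to be collinear or to coincide. So the list includes the flexible octahedra of Bricard~\cite{Octahedra} and all other known self-motions of non-redundant planar hexapods. Our claim is that the list is complete, not that each of its members is new.
\end{remark}

\section{Hexapods with general anchor points}
\label{general}

The complex bilinear forms in $(a_1,a_2,1)$ and $(b_1,b_2,1)$ that vanish at the six legs of a planar hexapod form a space of $3\times3$ matrices of dimension at least three.

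\begin{definition}
A planar hexapod is \emph{general} if this space has dimension three and the determinant defines a smooth plane cubic on it.
\end{definition}

This is an open and dense condition on the anchor points, and it implies that the hexapod is non-redundant. If the space contains a matrix of rank one, then the hexapod is not general. In that case there are a line in the base and a line in the platform such that each leg has an anchor point on one of them; this is the \emph{butterfly} condition of~\cite{Bond}.

Given a self-motion, apply to~\eqref{eq:leg} the linear functionals on~$E_\C$ that kill the constants. We obtain a space~$\N$ of bilinear forms vanishing at the legs, of dimension $\dim E-1$. The last part of the next lemma is a version of the relation between contact and butterfly bonds described in~\cite{Span}.

\begin{lemma}\label{lemma:bond}
In the situation of Lemma~\ref{lemma:polynomial}, let $u_0$ be a zero of~$h$. Then $h\langle Ra,b\rangle$ factors at~$u_0$ as $\xi(a)\eta(b)$. The value at~$u_0$ of $\ell h$ times~\eqref{eq:leg} is a combination of $1,\xi,\eta,\xi\eta$. If the zero has odd order and $\ell(u_0)\ne0$, this value is a form of rank one.
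\end{lemma}
\begin{proof}
Use the coordinates~\eqref{eq:local}. Then $h\langle Ra,b\rangle$ is a multiple of $a_+b_-$ at~$u_0$, where the indices denote off-diagonal entries. The function $-\ell^2h^2r=(h\tau)^2+h(h\tau_+)\tau_-$ vanishes at~$u_0$, hence so does~$h\tau$. The value in question is therefore a constant plus a combination of $\tau_-a_+$, $h\tau_+b_-$ and $\ell a_+b_-$. If $\ell$ is a unit, which we normalize to~$1$, the value is
\[ -h\tau^2-(h\tau_++a_+)(\tau_--b_-). \]
When $h$ has odd order, the regular function $h\tau^2$ vanishes at~$u_0$.
\end{proof}

\begin{proposition}\label{proposition:butterfly}
Suppose that a non-redundant planar hexapod has a self-motion that is neither a Sch\"onflies motion nor line-symmetric. Then one of the following holds:
\begin{itemize}
\item[(a)] $\N$ contains a matrix of rank one, so the butterfly condition holds;
\item[(b)] in suitable frames $t=\alpha(e_1\times f_3+f_1\times e_3)$, and $R$ has constant angle;
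\item[(c)] the motion is of type \textup{(X1)}, and the axis of~$R$ makes a constant angle with a direction in the base plane.
\end{itemize}
In each case the hexapod is not general.
\end{proposition}
\begin{proof}
We go through the families. We use that any pencil of $2\times2$ matrices contains one of rank one, and that the scissor, gradient and exceptional families arose in the proof of Theorem~\ref{theorem:main} with $\dim E=4$.

For a spherical motion, $\N$ consists of $2\times2$ matrices and has dimension at least two. For (S4), (X2) and~(X3), the function $m_{22}$ is independent of the other nine, so $a_2b_2\in\N$. For (S1)--(S3), the three-dimensional space $\N$ lies in the span of the coefficients, in~\eqref{eq:leg}, of the four non-constant functions listed. In (S3) this span contains $a_1b_2$ and~$a_2b_2$. In the other two cases put $a'=a_1+\lambda a_2$, $b'=b_1+\mu b_2$, and scale so that $\tau=1$. The span is generated by $a_2b_2$ together with
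\begin{align*}
\text{(S1)}\quad &(1+a_2)(1-\lambda b_2),\quad a_1(1-\lambda b_2)-(1+a_2)b',\quad a_1b';\\
\text{(S2)}\quad &1,\quad a'-b',\quad a'b' .
\end{align*}
Each triple lies in a $2\times2$ block. So (a) holds in all these cases. It holds for (G2) by Lemma~\ref{lemma:bond}, since a real sextic without real zeros has a zero of odd order.

Consider (X1), where $h=q_1^2+q_2^2+F(q_1,q_2)$. If $h$ and~$F$ have a common zero, then $F$ is a multiple of $q_1^2+q_2^2$. The poles of~$t$ at $q_1=0$ are then real, which is impossible for a hexapod. Otherwise, if the binary form~$h$ has two distinct zeros, then $h$ has a simple zero on~$Z$ with $q_1\ne0$, and (a) holds. If it has a double zero we are in case~(c). Rotate both frames so that the distinguished direction is~$e_1$. Then $m_{11}$ is constant, so no form in~$\N$ involves $a_1b_1$. At a zero of~$h$ we have $\xi\eta\in\C\, a_2b_2$, and Lemma~\ref{lemma:bond} gives a non-zero form in~$\N$ involving neither $a_1$ nor~$b_1$. It is a singular point of the determinant on~$\N$.

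Consider (G1). Here $\N$ is parametrized by the space $U=\{l_1=l_2=0\}\subseteq\C^5$, on which $\Psi$ vanishes; in particular $\Psi$ is degenerate. On $U\cap\ker\Psi$ the forms $l_1',l_2'$ vanish, and the corresponding matrix is, up to a factor,
\begin{equation}\label{eq:matrix}
\begin{pmatrix} m_{11}&m_{12}&\beta m_{21}\\ m_{21}&m_{22}&-\beta m_{11}-\alpha m_{33}\\ -\alpha m_{12}&\alpha m_{11}+\beta m_{33}&\mu m_{33}\end{pmatrix}.
\end{equation}
If $\lambda=\mu=\alpha\beta=0$, then $\Psi$ is a sum of two real squares, $U=\ker\Psi$, and $a_2b_2\in\N$. Exclude this case. Then $\ker\Psi$ contains a vector $(m_{11},m_{12},m_{21},m_{22},m_{33})$ for which \eqref{eq:matrix} has rank one. If $\lambda=0$, take $(0,0,0,\alpha\beta,-\mu)$. Otherwise write $\alpha^2-\lambda=v^2$, $\beta^2-\lambda=u^2$, $\mu=uv$, and take $(\lambda,\sqrt\lambda\,u,\sqrt\lambda\,v,\mu,-\alpha\beta)$. If $\Psi$ has rank at least three, then $U$ is a maximal isotropic space, so it contains $\ker\Psi$ and (a) holds.

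The part of~$\Psi$ in $m_{11},m_{22},m_{33}$ has rank at least two. So in the remaining case the part in $m_{12},m_{21}$ is zero, that is, $\alpha^2=\beta^2=\lambda$ and $\mu=0$. In suitable frames $\alpha=\beta$ and
\[ \Psi=\alpha^2(m_{11}+m_{22}+m_{33})(m_{11}-m_{22}+m_{33}). \]
One factor vanishes on~$U$, hence is constant on the motion. Reversing $f_1$ and~$f_3$ if necessary, it is the trace of~$R$, and (b) holds. Now $U\cap\ker\Psi$ has dimension at least two, and on it the lower right $2\times2$ block of~\eqref{eq:matrix} is zero. So the determinant vanishes on a line in~$\p(\N)$.
\end{proof}

The last sentence of the proposition gives the result announced in the introduction.

\begin{theorem}
Every self-motion of a general planar hexapod is a Sch\"onflies motion or a line-symmetric motion of Borel and Bricard.
\end{theorem}

If no three base points and no three platform points are collinear, case~(a) of Proposition~\ref{proposition:butterfly} is excluded. Case~(b) is not.

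\begin{example}
Let $R$ be the quarter-turn about a unit vector~$n$ with $n_1^2-n_2^2=1/2$, and let $t=e_1\times f_3+f_1\times e_3$. Then $R$ has trace~$1$ and $m_{11}-m_{22}=1/2$. Up to an additive constant, \eqref{eq:leg} is $-2$ times
\[ a_1b_1m_{11}+(a_2b_1-a_1)m_{12}+(a_1b_2+b_1)m_{21}+(a_2b_2-a_2+b_2+1)m_{22}. \]
This is constant when $a_1^2-a_2^2=1$ and $b=(a_1/a_2,-1/a_2)$. It is also constant when $a=(0,-2)$ and $b=(0,3)$. Take the latter leg, together with the five legs of the former kind for which
\[ a=(\pm\tfrac54,\pm\tfrac34)\quad\text{or}\quad a=(\tfrac53,\tfrac43). \]
These five are independent, since they lie on a rational normal quartic in the Segre variety $\p^2\times\p^2$. The form $a_2b_2+1$ vanishes on them but not on the sixth. So we have a mobile non-redundant hexapod, and no three of its base points or platform points are collinear. Its Euler curve is an elliptic space quartic, so the motion is neither a Sch\"onflies motion nor line-symmetric.
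\end{example}

\end{document}
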